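# Moments and tails of additive martingales from one elementary inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the theorems of Ren, Song and Zhang on the additive martingale of a branching Lévy process. Their five moment theorems follow from one recursion, based on an elementary Rosenthal-type inequality whose leading constant is close to 1. Splitting off one summand in the same way gives their tail theorem, for every index $p>1$. Their two central limit theorems then follow from a single computation.

## 1. Setting and results

Let $\tau$ be exponential with rate $\beta$, let $\xi$ be a Lévy process with Lévy measure $\nu$, and let $\mathcal P=\sum_{i=1}^N\delta_{S_i}$ be a point process on $\mathbb R$. These are independent, $EN>1$, and $N=\infty$ is allowed. A particle starts at $0$, moves as $\xi$, and at time $\tau$ is replaced by children displaced by the $S_i$. The children behave independently in the same way. Write $\mathcal L_t$ for the particles alive at time $t$, $z_u(t)$ for their positions, and $(\mathcal F_t)$ for the natural filtration. Put
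$$\chi(\theta)=E\sum_i e^{\theta S_i},\qquad \varphi(\theta)=\log Ee^{\theta\xi_1},\qquad \kappa(\theta)=\beta(\chi(\theta)-1)+\varphi(\theta).$$
Let $\Theta_0$ be the interior of $\{\theta>0:\kappa(\theta)<\infty\}$. Fix $\theta>0$ with $\kappa(\theta)<\infty$. The additive martingale and its limit are
$$W_t=\sum_{u\in\mathcal L_t}e^{\theta z_u(t)-\kappa(\theta)t},\qquad W=W_\infty=\lim_{t\to\infty}W_t .$$
We also write
$$A=\sum_i e^{\theta S_i},\qquad Y_s=e^{\theta\xi_s-\kappa(\theta)s},\qquad T_i=Y_\tau e^{\theta S_i},\qquad \Xi=\sum_iT_i=Y_\tau A .$$
Slowly varying functions are taken to be measurable, nonnegative, locally bounded on $[0,\infty)$ and eventually positive. We will use the condition
$$p>1,\qquad p\theta\in\Theta_0,\qquad \kappa(p\theta)<p\kappa(\theta).\tag{C}$$

**Theorem 1 (moments of the limit).**

(a) For $p>1$, we have $0<EW^p<\infty$ if and only if $\kappa(p\theta)<p\kappa(\theta)$ and $EA^p<\infty$. In that case $EW=1$.

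(b) Assume (C) and let $H$ be slowly varying. Then $E[A^pH(A)]<\infty$ if and only if $EW>0$ and $E[W^pH(W)]<\infty$.

**Theorem 2 (moments at a fixed time).** Let $0<t<\infty$.

(a) For $p>1$, we have $EW_t^p<\infty$ if and only if $\varphi(p\theta)<\infty$ and $EA^p<\infty$.

(b) Suppose $\kappa(q\theta)<\infty$ for some $q>1$, and let $H$ be nondecreasing and slowly varying. Then $E[W_tH(W_t)]<\infty$ if and only if $E[AH(A)]<\infty$.

(c) For $r>0$, we have $E[W_t\log_+^rW_t]<\infty$ if and only if $E[A\log_+^rA]<\infty$ and $\int_1^\infty y^re^{\theta y}\nu(dy)<\infty$.

**Theorem 3 (tails).** Assume (C), let $L$ be slowly varying, and put
$$R_p=\frac{\beta+p\kappa(\theta)-\varphi(p\theta)}{p\kappa(\theta)-\kappa(p\theta)}.$$
Then, as $x\to\infty$,
$$P(\Xi>x)\sim x^{-p}L(x)\iff P(W>x)\sim R_p\,x^{-p}L(x).$$

**Theorem 4 (fluctuations).** Assume one of the following.

- *Normal case:* $p=2$, $L\equiv1$, $\kappa(2\theta)<2\kappa(\theta)$ and $EA^2<\infty$. Put $\zeta=-\frac12\operatorname{Var}W$.
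- *Stable case:* $1<p<2$, (C) holds, and $P(\Xi>x)\sim x^{-p}L(x)$ with $L$ slowly varying. Put $\zeta=-\Gamma(1-p)R_pe^{\mathrm i\pi p/2}$.

Let $Z$ be independent of $\mathcal F_\infty$, with $Ee^{\mathrm i\lambda Z}=e^{\zeta\lambda^p}$ for $\lambda>0$. Given $b(t)>0$, put $v_u=b(t)e^{\theta z_u(t)-\kappa(p\theta)t/p}$ for $u\in\mathcal L_t$. Suppose that
$$\sup_{u\in\mathcal L_t}v_u\to0,\qquad \sum_{u\in\mathcal L_t}v_u^pL(1/v_u)\to\Lambda<\infty$$
almost surely (respectively, in probability). Then the law of
$$b(t)e^{(\kappa(\theta)-\kappa(p\theta)/p)t}(W_t-W)$$
given $\mathcal F_t$ converges weakly to the law of $\Lambda^{1/p}Z$ given $\mathcal F_\infty$, almost surely (respectively, in probability).

### Relation to Ren, Song and Zhang

These statements contain all eight theorems of [RSZ].

- Theorem 1(a) gives their Theorem 4.1. That theorem assumes $E\sum_i|S_i|e^{\theta S_i}<\infty$, $\int_{|y|>1}|y|e^{\theta y}\nu(dy)<\infty$, $\theta\kappa'(\theta)<\kappa(\theta)$ and $E[A\log_+A]<\infty$. These are the standard conditions giving $EW=1$ [BM], and their only role is to exclude $W\equiv0$.
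- Theorem 1(b) gives their Theorem 4.2. It adds the converse and removes their restriction on $H$ at integer $p$.
- Theorem 2 gives their Theorems 3.1, 3.2 and 3.6. In (b) they assume $\theta\in\Theta_0$ and take $H(x)=\int_1^{x\vee1}L(y)\,dy/y$. In (c) they impose additional integrability hypotheses.
- Theorem 3 is their Theorem 4.10, which is stated for $1<p<2$.
- Theorem 4 comprises the two theorems of their Section 5.3.

We do not revisit the propositions that [RSZ] transfer from the branching random walk literature.

### Earlier proofs

For cascades and branching random walks, the $L^p$ criterion is due to Kahane and Peyrière [KP] and Liu [Liu]. For general branching Lévy processes see [BM, IM].

Weighted moments have been treated mainly by two methods. Bingham and Doney [BD] expand the Laplace transform and apply Tauberian theorems, and [RSZ] follow this route. Alsmeyer and Kuhlbusch [AK] apply convex martingale inequalities to a double martingale structure. Liang and Liu [LL1] completed that approach for all $p>1$ and all slowly varying $H$. It is also the method of the recent paper [XLL], where even the power case uses induction over dyadic ranges of $p$.

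The tail asymptotics go back to [BD]. Probabilistic arguments were proposed in [IP]. Iksanov, Kolesko and Meiners [IKM] report a flaw there and prove the direct implication for $1<p<2$. Liang and Liu [LL2] prove the equivalence for fixed points of the smoothing transform. Discrete-time versions of Theorem 4 are in [IK, IKM].

### What is new

The contribution is the proof, since Theorems 1 and 3 have the discrete-time counterparts just cited. Theorem 1 follows from Lemma 5 and a scalar linear recursion. It needs no Laplace transform, Tauberian theorem, Burkholder inequality or theorem on perpetuities. There is no induction on $p$ and no special treatment of integer $p$. The same recursion proves Theorem 2 and supplies the a priori bound for Theorem 3. Both directions of Theorem 3 are then read from one two-sided inequality.

Several ingredients are classical. Lemma 5 adapts Rosenthal's leave-one-out argument [Ro]; see [Bu] for versions with general functions and [Pi] for the trade-off between the two constants. Recursion over generations goes back to [KP]. The size-biasing in Section 5 is one step of the construction in [Ly, Liu], and the final comparison of upper and lower limits is in the spirit of Grey [Gr].

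### Textbook facts used

**(R)** If $H$ is slowly varying and $\delta>0$, there is a positive continuous function $H_\delta\sim H$ on $[0,\infty)$ with
$$H_\delta(ax)\le\max(a^\delta,a^{-\delta})H_\delta(x)\qquad(a>0,\ x\ge0).$$
This follows from Karamata's representation [BGT, Theorem 1.3.1]: take $H_\delta(x)=c\exp\int_{x_0}^{x\vee x_0}\varepsilon(y)\,dy/y$, with $x_0$ so large that $|\varepsilon|\le\delta$ beyond it.

**(K)** If $X\ge0$ and $P(X>x)\sim x^{-p}L(x)$, then
$$E[X^a;X\le x]\sim\tfrac{p}{a-p}x^{a-p}L(x)\quad(a>p),\qquad E[X^a;X>x]\sim\tfrac p{p-a}x^{a-p}L(x)\quad(0<a<p).$$
Conversely, the last relation implies $P(X>x)\sim x^{-p}L(x)$. This is Karamata's theorem with integration by parts [BGT, §§1.5–1.6].

**(MZ)** For $r>1$, $\alpha=\min(r,2)$ and independent centred $\eta_j$, the Marcinkiewicz–Zygmund inequality [CT, §10.3] gives $\|\sum_j\eta_j\|_r\le C_r(\sum_j\|\eta_j\|_r^\alpha)^{1/\alpha}$.

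**(S)** For $t,r>0$, we have $E[e^{\theta\xi_t}(1+\xi_t^+)^r]<\infty$ if and only if $\int_1^\infty y^re^{\theta y}\nu(dy)<\infty$ [Sa, Theorem 25.3].

Of these, Theorem 1 uses only (R).

## 2. The first branching

Let $\mathcal G$ be generated by the data $(\tau,\xi,\mathcal P)$ of the initial particle. The martingales $(W^{(i)}_s)$ of its children are independent copies of $(W_s)$, independent of $\mathcal G$, and
$$W_s=Y_s\mathbf 1_{\{\tau>s\}}+\mathbf 1_{\{\tau\le s\}}\sum_iT_iW^{(i)}_{s-\tau}.\tag{1}$$

Put $\gamma_r=\beta+r\kappa(\theta)-\varphi(r\theta)$. By independence,
$$e^{-\beta s}EY_s^r=e^{-\gamma_rs},\qquad m_t(r):=E\Big[\sum_iT_i^r;\ \tau\le t\Big]=\beta\chi(r\theta)\int_0^te^{-\gamma_rs}\,ds .$$
Write $m=m_\infty$. If $\kappa(r\theta)=\infty$, then $m(r)=\infty$. Otherwise $\gamma_r-\beta\chi(r\theta)=r\kappa(\theta)-\kappa(r\theta)$. Hence
$$m(r)<1\iff\kappa(r\theta)<r\kappa(\theta),\tag{2}$$
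and in that case $\gamma_r>0$ and $1/(1-m(r))=R_r$. Also $\gamma_1=\beta\chi(\theta)$, so $m(1)=1$ and $m_t(1)<1$ for finite $t$.

Iterating (1) shows that generation $n$ contributes $e^{-\gamma_1s}(\gamma_1s)^n/n!$ to $EW_s$. Thus $EW_s=1$, and the branching property makes $(W_s)$ a martingale. Finally,
$$W=\sum_iT_iW^{(i)}\quad\text{a.s.}\tag{3}$$
Indeed, Fatou's lemma in (1) gives "$\ge$", and both sides have the same finite mean.

## 3. The inequality and the recursion

Let $k:(0,\infty)\to(0,\infty)$ be continuous and nondecreasing, with $k(1)=1$. Call a continuous nondecreasing function $g:[0,\infty)\to[0,\infty)$ **$k$-moderate** if
$$g(ax)\le k(a)g(x)\qquad(a>0,\ x\ge0).$$
We always write $f(x)=xg(x)$, so that $f(ax)\le ak(a)f(x)$.

**Lemma 5.** For each $\lambda>1$ there is $C=C(k,\lambda)$ with the following property. If $g$ is $k$-moderate and $X_1,X_2,\dots$ are independent and nonnegative with $\sum_iEX_i\le\mu<\infty$, then
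$$Ef\Big(\sum_iX_i\Big)\le\lambda\sum_iEf(X_i)+Cf(\mu).$$

*Proof.* We use moderation only for factors $a\ge1$, and this property passes to $g\wedge n$. By monotone convergence we may therefore assume that $g$ is bounded. Then $X=\sum_iX_i$ satisfies $Ef(X)<\infty$.

Choose $a>1$ with $k(a)<\lambda$, and put $b=a/(a-1)$ and $B_i=\sum_{j\ne i}X_j$. Since $X\le\max(aX_i,bB_i)$,
$$g(X)\le k(a)g(X_i)+k(b)g(B_i).$$
Multiply by $X_i$, sum over $i$, and take expectations. Since $X_i$ is independent of $B_i$ and $B_i\le X$,
$$Ef(X)\le k(a)\sum_iEf(X_i)+k(b)\,\mu\,Eg(X).$$
For $M\ge1$, the cases $X\ge M\mu$ and $X<M\mu$ give $\mu g(X)\le f(X)/M+k(M)f(\mu)$. Therefore
$$\Big(1-\frac{k(b)}M\Big)Ef(X)\le k(a)\sum_iEf(X_i)+k(b)k(M)f(\mu).$$
Take $M$ so large that $1-k(b)/M\ge k(a)/\lambda$. ∎

Because $\lambda$ can be close to 1, this inequality can be iterated along the tree.

**Proposition 6.** Let $0<t\le\infty$. Suppose that
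$$\rho:=E\Big[\sum_iT_ik(T_i);\ \tau\le t\Big]<1,$$
and that $D(s):=e^{-\beta s}E[Y_sk(Y_s)]$ is bounded and integrable on $I=[0,t]\cap\mathbb R$. Then there are constants $C,C'$ such that, for every $k$-moderate $g$ and every $s\in[0,t]$,
$$Ef(W_s)\le C\big(f(1)+E[f(\Xi);\tau\le t]\big)\le C'\big(f(1)+Ef(A)\big).$$

*Proof.* Let $W_{s,n}$ be the contribution to $W_s$ of the generations less than $n$. Put $a_n=\sup_{s\in I}Ef(W_{s,n})$, so that $a_0=0$. Identity (1) holds with $W_{s,n+1}$ on the left and $W^{(i)}_{s-\tau,n}$ on the right. The latter variables have conditional mean at most 1. Choose $\lambda>1$ with $\lambda\rho<1$, and apply Lemma 5 given $\mathcal G$, with $\mu=\Xi$. This gives
$$a_{n+1}\le\lambda\rho\,a_n+f(1)\sup_ID+C\,E[f(\Xi);\tau\le t].$$
Sum the geometric series and let $n\to\infty$. This proves the first inequality for finite $s$, and Fatou's lemma covers $s=\infty$. The second follows from $f(\Xi)\le Y_\tau k(Y_\tau)f(A)$, which gives $E[f(\Xi);\tau\le t]\le\beta\,Ef(A)\int_ID$. ∎

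For the converse statements we need only the following bound. If $X\ge0$ has finite mean $\mu$, then
$$Ef(X)\ge g(\mu/2)\,E[X;X\ge\mu/2]\ge f(\mu/2).\tag{4}$$

## 4. Proofs of the moment theorems

### Theorem 1(a)

For sufficiency, apply Proposition 6 with $t=\infty$ and $g(x)=k(x)=x^{p-1}$. By (2), $\rho=m(p)<1$ and $D(s)=e^{-\gamma_ps}$ with $\gamma_p>0$. Thus $(W_s)$ is bounded in $L^p$, so $EW^p<\infty$ and $EW=1$.

Conversely, let $0<EW^p<\infty$. Jensen's inequality in (3) gives $(EW)^p\,EY_\tau^p\,EA^p\le EW^p$, so $EA^p<\infty$. Moreover, $W^p\ge\sum_i(T_iW^{(i)})^p$. The inequality is strict on $\{N\ge2,\ W^{(1)}W^{(2)}>0\}$, an event of positive probability. Taking expectations gives $m(p)<1$, and (2) finishes the proof. ∎

### Theorem 1(b)

For $0<\delta<p-1$ put
$$k(a)=a^{p-1}\max(a^\delta,a^{-\delta}),\qquad g(x)=x^{p-1}H_\delta(x).\tag{5}$$
By (R), $g$ is $k$-moderate and $f(x)\sim x^pH(x)$.

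The convex function $\kappa$ is continuous at $p\theta$, so $m(p\pm\delta)<1$ for small $\delta$. Then $D(s)\le e^{-\gamma_{p-\delta}s}+e^{-\gamma_{p+\delta}s}$ is bounded and integrable. With $t=\infty$, dominated convergence gives $\rho\to m(p)<1$ as $\delta\downarrow0$. Fix a small $\delta$ with $\rho<1$.

If $Ef(A)<\infty$, Proposition 6 gives $\sup_{s\le\infty}Ef(W_s)<\infty$. In particular $(W_s)$ is uniformly integrable, so $EW=1$.

Conversely, let $EW>0$ and $Ef(W)<\infty$. Applying (4) to (3), given $\mathcal G$, yields $Ef(AY_\tau\,EW/2)<\infty$. By independence, $Ef(cA)<\infty$ for some $c>0$. Moderation then gives $Ef(A)<\infty$. ∎

### Theorem 2

Use the following pairs, with $\delta>0$ small.

| Case | $g(x)$ | $k(a)$ |
|---|---|---|
| (a) | $x^{p-1}$ | $a^{p-1}$ |
| (b) | $\max_{0\le y\le x}H_\delta(y)$ | $\max(1,a^\delta)$ |
| (c) | $(1+\delta\log_+x)^r$ | $(1+\delta\log_+a)^r$ |

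In each case $g$ is $k$-moderate, and $f$ is comparable at infinity to the function in the statement. In (b) the comparison uses that $H$ is nondecreasing.

*Necessity.* Apply (4) to (1), given $\mathcal G$:
$$Ef(W_t)\ge e^{-\beta t}Ef(Y_t/2)+E[f(Y_\tau A/2);\tau\le t].$$
So $Ef(W_t)<\infty$ forces $Ef(A)<\infty$ and $Ef(Y_t)<\infty$. The latter means $\varphi(p\theta)<\infty$ in (a). In (c) it is the stated condition on $\nu$, by (S).

*Sufficiency in (a).* Since $\chi(p\theta)\le EA^p<\infty$, we have $\rho=m_t(p)<1$ for small $t$. Proposition 6 gives $EW_t^p<\infty$ for these $t$. Minkowski's inequality given $\mathcal F_s$ yields $EW_{s+t}^p\le EW_s^p\,EW_t^p$, which extends the conclusion to all $t$.

*Sufficiency in (b) and (c).* It is enough to show, for small $\delta$, that $D$ is bounded on $[0,t]$ and $\rho<\infty$. Indeed, $k\downarrow1$ as $\delta\downarrow0$, so then $\rho\to m_t(1)<1$ and Proposition 6 applies.

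In (b), both facts follow from $ak(a)\le a+a^q$, valid for $\delta\le q-1$.

In (c), $ak(a)=f(a)$, and $Ef(Y_t)<\infty$ by (S). There is $c>0$ such that $E[Y_t\mid Y_s]\ge cY_s$ for all $s\le t$. By (4), $Ef(cY_s/2)\le Ef(Y_t)$, so $D$ is bounded on $[0,t]$. Finally, $\sum_if(T_i)\le f(\Xi)\le f(Y_\tau)f(A)$ gives $\rho\le\beta\,Ef(A)\int_0^tD<\infty$. ∎

## 5. Proof of Theorem 3

Keep $k$ from (5) and $\delta$ as fixed there, and put $q=p+\delta$. Assume either of the two tail relations. Theorem 1(a), applied with exponents just below $p$, and the identity $E\Xi^r=EY_\tau^r\,EA^r$ give
$$EW=1,\qquad EW^r+E\Xi^r<\infty\quad(0<r<p).$$
The largest weight $T_*=\sup_iT_i$, taken to be $0$ if $N=0$, has a higher moment: $ET_*^q\le m(q)<\infty$. By Hölder's inequality,
$$E[\Xi^aT_*^b]<\infty\qquad\text{if }a,b>0\text{ and }a/p+b/q<1.\tag{6}$$
In particular, this holds near every pair $a,b>0$ with $a+b=p$.

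### Step 1: split off one summand

Define a probability measure on pairs $(\omega,i)$ by
$$Q(d\omega,i)=T_iW^{(i)}\,P(d\omega).$$
On this space $W=U+B$, where $U=T_iW^{(i)}$ and $B=B_i=\sum_{j\ne i}T_jW^{(j)}$. Conditioning on $\mathcal G$ gives
$$\begin{aligned}
G(x)&:=Q(W>x)=E[W;W>x],\\
F(x)&:=Q(\Xi>x)=E[\Xi;\Xi>x],\\
J(x)&:=Q(U>x)=E\sum_iT_i\,G(x/T_i).
\end{aligned}$$
Put $h(x)=\frac p{p-1}x^{1-p}L_\delta(x)$. By (K), we must prove that $F\sim h$ if and only if $G\sim R_ph$.

The next lemma says that $U$ and $B$ are rarely both large, and that $B$ is close to $\Xi$.

**Lemma 7.** Under $Q$, the variable $\Delta=\min(U,B)+|B-\Xi|$ has a finite moment of some order greater than $p-1$.

*Proof.* Let $s=p-1+\eta$, with $\eta>0$ small. Under $P$ and given $\mathcal G$, the variables $W^{(i)}$ and $B_i$ are independent, and $E[B_i^{2\eta}\mid\mathcal G]\le\Xi^{2\eta}$ by Jensen's inequality. Hence
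$$E_Q\min(U,B)^s\le E_Q[U^{p-1-\eta}B^{2\eta}]\le EW^{p-\eta}\;E[\Xi^{1+2\eta}T_*^{p-1-\eta}].$$

Next fix $r$ with $\max(1,p-1)<r<p$, and put $\alpha=\min(r,2)$. We have
$$B_i-\Xi=\sum_{j\ne i}T_j(W^{(j)}-1)-T_i .$$
By (MZ), its $L^r$ norm given $\mathcal G$ is at most $C(\sum_jT_j^\alpha)^{1/\alpha}\le C\,\Xi^{1/\alpha}T_*^{1-1/\alpha}$. Thus, when $s\le r$,
$$E_Q|B-\Xi|^s=E\sum_iT_i|B_i-\Xi|^s\le C\,E[\Xi^{1+s/\alpha}T_*^{s(1-1/\alpha)}].$$

In each of the two bounds, the exponents of $\Xi$ and $T_*$ at $\eta=0$ are positive and sum to $p$. By (6), both bounds are finite for small $\eta$. ∎

### Step 2: a two-sided inequality

Fix $0<\varepsilon<1$. On the event $\{\Delta\le\varepsilon x\}$,
$$\mathbf 1_{\{U>x\}}+\mathbf 1_{\{\Xi>(1+\varepsilon)x\}}\le\mathbf 1_{\{W>x\}}\le\mathbf 1_{\{U>(1-\varepsilon)x\}}+\mathbf 1_{\{\Xi>(1-\varepsilon)x\}}.$$
For the left inequality, $\Xi>(1+\varepsilon)x$ forces $B>x$, and $U$ and $B$ cannot both exceed $x$. The right inequality follows from $W\le\max(U,\Xi)+\Delta$.

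Lemma 7 and Markov's inequality give $Q(\Delta>\varepsilon x)=o(h(x))$. Therefore
$$J(x)+F((1+\varepsilon)x)-o(h(x))\le G(x)\le J((1-\varepsilon)x)+F((1-\varepsilon)x)+o(h(x)).\tag{7}$$

### Step 3: the ratio $G/h$ is bounded on $(0,\infty)$

Since $G\le1$, only large $x$ matter, and the claim is clear if $G\sim R_ph$. Suppose instead that $F\sim h$. For every $x\ge1$, the function
$$g_x(y)=\min\{(y/x)^{p-1-\delta},(y/x)^{p-1+\delta}\}$$
is $k$-moderate and is at least 1 for $y>x$. The constant in Proposition 6 does not depend on $g$, so
$$G(x)\le E[Wg_x(W)]\le C\Big(x^{1-p-\delta}+x^{1-p-\delta}E[\Xi^{p+\delta};\Xi\le x]+x^{1-p+\delta}E[\Xi^{p-\delta};\Xi>x]\Big).$$
By (K), the right side is $O(h(x))$.

### Step 4: conclusion

Let $\ell_-$ and $\ell_+$ be the lower and upper limits of $G/h$ at infinity. By Step 3 and (R),
$$T_i\,G(x/T_i)/h(x)\le C\,T_ik(T_i),$$
and $E\sum_iT_ik(T_i)<\infty$. Also $h(x/T_i)/h(x)\to T_i^{p-1}$. Fatou's lemma, in both directions, gives
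$$m(p)\ell_-\le\liminf J/h\le\limsup J/h\le m(p)\ell_+ .$$

Now divide (7) by $h(x)$, let $x\to\infty$, and then let $\varepsilon\downarrow0$.

If $F\sim h$, we obtain $\ell_+\le m(p)\ell_++1$ and $\ell_-\ge m(p)\ell_-+1$. As $\ell_+<\infty$, it follows that $\ell_-=\ell_+=1/(1-m(p))=R_p$.

If $G\sim R_ph$, then $J\sim m(p)R_ph$, and we obtain $F/h\to(1-m(p))R_p=1$. ∎

## 6. Proof of Theorem 4

Let $\Psi(\lambda)=Ee^{\mathrm i\lambda(1-W)}$. We first show that
$$\log\Psi(\lambda)=(\zeta+o(1))\lambda^pL(1/\lambda)\qquad(\lambda\downarrow0).\tag{8}$$
In the normal case this is Taylor's formula, since $EW=1$ and $EW^2<\infty$ by Theorem 1(a).

In the stable case, Fubini's theorem gives
$$E[e^{-\mathrm i\lambda W}-1+\mathrm i\lambda W]=\mathrm i\int_0^\infty(1-e^{-\mathrm iy})P(W>y/\lambda)\,dy .$$
Divide by $\lambda^pL(1/\lambda)$ and fix $0<\delta<\min(p-1,2-p)$. By Theorem 3 and (R), for small $\lambda$ the integrand is dominated by the integrable function $C\min(y,1)y^{-p}\max(y^\delta,y^{-\delta})$. The quotient therefore tends to
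$$\mathrm iR_p\int_0^\infty(1-e^{-\mathrm iy})y^{-p}\,dy=-\Gamma(1-p)R_pe^{\mathrm i\pi p/2}=\zeta .$$
Here we used the gamma integral $\int_0^\infty(1-e^{-zy})y^{-p}dy=-\Gamma(1-p)z^{p-1}$, valid for $\operatorname{Re}z\ge0$. Since $EW=1$ and $e^{\mathrm i\lambda}(1-\mathrm i\lambda)=1+O(\lambda^2)$, (8) follows.

The argument for (3), applied at time $t$, shows that the variable in Theorem 4 equals $\sum_{u\in\mathcal L_t}v_u(1-W^{(u)})$. Given $\mathcal F_t$, the $W^{(u)}$ are independent copies of $W$. Fix $\lambda>0$. On any path where the two hypotheses hold, $\sup_uv_u\to0$, so (8) and slow variation give
$$\prod_{u\in\mathcal L_t}\Psi(\lambda v_u)=\exp\Big((\zeta+o(1))\lambda^p\sum_{u\in\mathcal L_t}v_u^pL(1/v_u)\Big)\longrightarrow e^{\zeta\lambda^p\Lambda}.$$
The left side is the conditional characteristic function, and negative $\lambda$ follow by conjugation. Lévy's continuity theorem proves the almost sure statement. For convergence in probability, apply the same argument along subsequences on which the hypotheses hold almost surely. ∎
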